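\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\T}{\mathcal T}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Nielsen equivalence in Fuchsian groups: the exceptional cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decide when two standard generating systems of a Fuchsian group are Nielsen equivalent, with no assumption on the genus or on the exponents. The criterion of Lustig and Moriah holds outside two explicit families of groups, and in these families we determine all additional equivalences.

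The proof is a folding argument in the free group of the punctured orbifold. It also shows that every generating system of a triangle group comes from an almost orbifold cover, and it classifies all generating systems of the triangle groups with no exponent $2$.
\end{abstract}

\maketitle

\section{Introduction}

By a Fuchsian group we mean a discrete cocompact group of isometries of the hyperbolic plane which contains no reflection. If such a group has torsion, it has a presentation
\begin{equation}\label{general}
G=\langle s_1,\dots,s_\ell,d_1,\dots,d_h\mid s_1^{\gamma_1},\dots,s_\ell^{\gamma_\ell},\ s_1\cdots s_\ell\, w\rangle
\end{equation}
with $\ell\ge1$ and \emph{exponents} $\gamma_i\ge2$, where $w=[d_1,d_2]\cdots[d_{h-1},d_h]$ or $w=d_1^2\cdots d_h^2$. These groups arise from the base orbifolds of Seifert fibered spaces, and the Nielsen classes of their generating systems serve to tell Heegaard splittings of such spaces apart \cite{LM1}.

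The difficult case is $h=0$, and we postpone the other one to Section~\ref{sec:gen}. So, unless we say otherwise,
\begin{equation}\label{Fuchs}
G=\langle s_1,\dots,s_\ell\mid s_1^{\gamma_1},\dots,s_\ell^{\gamma_\ell},\ s_1\cdots s_\ell\rangle,\qquad \ell\ge3,\quad\gamma_i\ge2 .
\end{equation}
The finite and the Euclidean groups of this form are allowed.

\begin{defn}
A \emph{standard generating system} of $G$ is a tuple $\U=(s_i^{u_i})_{i\ne j}$, for some index $j$, with $\gcd(u_i,\gamma_i)=1$. We put $u_j=1$ and call $(u_1,\dots,u_\ell)$ the \emph{vector} of $\U$. For the groups \eqref{general} we append $d_1,\dots,d_h$ to $\U$.
\end{defn}

Lustig and Moriah \cite[Theorem 1.2]{LM} proved that the vector, up to signs, is a complete invariant of the Nielsen class. They assume that at least five exponents exceed $2$, and at least seven if the number of exponents $2$ is odd; their proof covers a somewhat larger class of ``non-exceptional'' groups. They leave open the problem of finding all groups in which further equivalences occur \cite[Remark 1.3(4)]{LM}. Our main result solves it.

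\begin{thm}\label{main}
Let $G$ be any group as in \eqref{Fuchs}. Two standard generating systems $\U$ and $\V$, with vectors $(u_i)$ and $(v_i)$, are Nielsen equivalent if and only if one of the following holds.
\begin{enumerate}
\item $u_i\equiv\pm v_i \bmod\gamma_i$ for all $i$.
\item $\ell$ is even, and $\gamma_i=2$ for all indices but one.
\item $\ell$ is even, $\gamma_i=2$ for all indices but two, and these two can be named $p,q$ so that $\gamma_p$ and $\gamma_q$ are odd and
\[
u_p\equiv\pm2,\quad v_p\equiv\pm1 \pmod{\gamma_p},\qquad u_q\equiv\pm1,\quad v_q\equiv\pm2\pmod{\gamma_q}.
\]
\end{enumerate}
\end{thm}

\begin{rem}
(a) For $h\ge1$, condition (1) is always necessary and sufficient (Theorem~\ref{genus}).

(b) If the remaining exponent in (2) is odd, then $G$ has rank $\ell-2$ \cite{PRZ}, and the failure of the criterion for these groups is noted in \cite{LM}. We have not found (3) in the literature, although \cite{LM} reports that Rosenberger suggested further candidates for failure.

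(c) For the exponents $(2,2,3,7)$ there are three vectors up to signs, but exactly two Nielsen classes of standard systems. Here the elements $1+s_i+\dots+s_i^{\gamma_i-1}$ generate the unit ideal of $\Z G$. So torsion invariants defined modulo this ideal, such as those of \cite{LM}, cannot separate the two classes.
\end{rem}

Much is known about the other generating systems. Louder \cite{Lo} showed that a surface group has one Nielsen class of each possible size. For Fuchsian groups other than triangle groups, Dutra \cite{D1} and Dutra and Weidmann \cite{DW} showed that the irreducible \emph{non-standard} classes correspond bijectively to $\pi_1$-surjective special almost orbifold covers with rigid generating tuples. Theorems~\ref{main} and~\ref{genus} therefore complete the classification of the irreducible generating systems of these groups, and in particular of the minimal ones.

Besides the standard systems, \cite{DW} leaves open the triangle groups. Their generating pairs are treated in \cite{FR}, and Dutra \cite[Question 1.2]{D2} asked whether all their generating systems come from almost orbifold covers. Our method answers this as well. The \emph{special models} in the next statement (Definition~\ref{model}) are the special almost orbifold covers with rigid tuples of \cite{DW}, in different words.

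\begin{thm}\label{triangle}
Let $G$ be as in \eqref{Fuchs}, with $\ell=3$.
\begin{enumerate}
\item Every finite generating system of $G$ is Nielsen equivalent to a standard one, to the system of a special model, or to $(s_1,s_2,1,\dots,1)$.
\item If all $\gamma_i\ge3$, then the system of a special model is irreducible, and it is equivalent neither to a standard system nor to the system of another special model.
\end{enumerate}
\end{thm}

We do not determine the equivalences among special models for triangle groups with an exponent $2$.

To prove Theorem~\ref{main} we lift a generating system to the free group of the punctured orbifold, add finitely many conjugates of the relators $s_i^{\gamma_i}$, and apply Stallings folds \cite{St} to a graph in which these relators are marked cycles. Two ways of simplifying can conflict only if some marked cycles close up to a surface. An Euler characteristic count shows that this surface covers the orbifold at most twice, and the double covers account for (3).

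The plan of showing that all folding sequences end in the same object is due to Weidmann \cite{We}. It is also the plan of \cite{DW}, whose authors expect it to apply to standard systems. Tuples with marked peripheral elements, and covers with one unfilled boundary curve, come from \cite{Lo,D1,DW}. Unlike those papers we do not split the orbifold along closed curves, which is why triangle groups can be included.

Sections~\ref{sec:prelim} and~\ref{sec:exc} construct the equivalences and treat the groups for which classical invariants suffice. Sections~\ref{sec:states} and~\ref{sec:graphs} set up the folding argument, and Section~\ref{sec:proof} proves Theorem~\ref{main}. The proofs of two lemmas on graphs are deferred to Section~\ref{sec:lemmas}.

\section{Preliminaries}\label{sec:prelim}

In this section $G$ is as in \eqref{general}. Let $\pi$ be the group obtained by omitting the relators $s_i^{\gamma_i}$. It is free, and deleting any one $s_j$ from its generators leaves a basis.

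\subsection{Nielsen equivalence}
Two $n$-tuples in $G$ are \emph{Nielsen equivalent}, written $\sim$, if they are the images of two bases of a free group under one homomorphism. Equivalently, one passes between them by permuting entries, inverting entries, and multiplying an entry on either side by a word in the others. A tuple is \emph{reducible} if it is equivalent to one with an entry $1$.

\begin{lem}\label{easy}
Condition (1) of Theorem~\ref{main} implies $\U\sim\V$.
\end{lem}

\begin{proof}
Let $\U$ omit $s_j$ and $\V$ omit $s_k$. If $j\neq k$, then $\V$ contains $s_j^{\pm1}$. Each $s_i$ with $i\ne j,k$ is a power of another entry, so the long relation allows us to replace $s_j^{\pm1}$ by $s_k$. It remains to invert some entries.
\end{proof}

\subsection{Determinants}
The next lemma is a form of the Fox calculus invariant of \cite{Lu,LM1}. Put $\sigma_k(x)=1+x+\dots+x^{k-1}$, and choose all $u_i,v_i$ positive.

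\begin{lem}\label{fox}
Let $K$ be a commutative ring and $\rho:G\to GL_m(K)$ a representation with $\sigma_{\gamma_i}(\rho(s_i))=0$ for all $i$. If $\U\sim\V$, then for some $g\in G$
\[
\prod_i\det\sigma_{u_i}(\rho(s_i))=\pm\det\rho(g)\prod_i\det\sigma_{v_i}(\rho(s_i)).
\]
\end{lem}

\begin{proof}
The crossed homomorphisms $f:\pi\to K^m$ form a free module of rank $m\cdot\rk\pi$. They satisfy $f(s_i^k)=\sigma_k(\rho(s_i))f(s_i)$, so they factor through $G$. Evaluation on a tuple of $\rk\pi$ elements of $G$ is thus given by a square matrix, and Nielsen operations multiply its determinant by factors $\pm\det\rho(g)$. In particular all bases of $\pi$ give the same determinant, up to such factors, and it is a unit. Passing from the basis which omits $s_j$ to $\U$ multiplies it by $\prod_i\det\sigma_{u_i}(\rho(s_i))$.
\end{proof}

\begin{lem}\label{roots}
Condition (1) holds if, for all choices of complex numbers $\zeta_i\ne1$ with $\zeta_i^{\gamma_i}=1$,
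\begin{equation}\label{norm}
\prod_i|1-\zeta_i^{u_i}|=\prod_i|1-\zeta_i^{v_i}| .
\end{equation}
\end{lem}

\begin{proof}
Varying only $\zeta_i$, we see that $|1-\zeta_i^{u_i}|/|1-\zeta_i^{v_i}|$ does not depend on $\zeta_i$. The product of these ratios over all $\zeta_i\neq1$ is $1$, so each of them is $1$. Now take $\zeta_i$ primitive.
\end{proof}

\section{Exceptional equivalences and small groups}\label{sec:exc}

\begin{prop}\label{suff}
Each of the conditions (2) and (3) of Theorem~\ref{main} implies $\U\sim\V$.
\end{prop}

\begin{proof}
(2) After a cyclic shift of the indices, $\gamma_1=\dots=\gamma_{\ell-1}=2$. By Lemma~\ref{easy} we may take $\U=(s_1,\dots,s_{\ell-2},s_\ell^u)$ with $u$ odd. Then
\[
\U\sim(s_1s_2,\dots,s_{\ell-3}s_{\ell-2},\,s_{\ell-2},\,s_\ell^u)\sim(s_1s_2,\dots,s_{\ell-3}s_{\ell-2},\,s_{\ell-2}s_{\ell-1},\,s_\ell^u),
\]
where the dots run through all products $s_is_{i+1}$. The second step uses that $s_{\ell-1}=(s_1\cdots s_{\ell-2})^{-1}s_\ell^{-1}$ is a word in the other entries, since $\ell$ is even. The first $\ell-2$ entries now generate all words of even length in the involutions $s_1,\dots,s_{\ell-1}$. One of these words is $s_\ell^2$, so we can replace $u$ by $1$.

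(3) Let $H$ be the quotient of $\pi$ by the relations $s_i^2=1$ for $i\ne p,q$. As $\ell$ is even, the words of even length in $s_1,\dots,s_\ell$ form a subgroup $H^+$ of index $2$. Eliminate $s_q$ and apply the Reidemeister--Schreier method with transversal $\{1,s_p\}$. It shows that $H^+$ is free on $s_p^2$ and the $s_is_p^{-1}$ with $i\ne p,q$. In $G$ the element $s_p$ is a power of $s_p^2$. So the image of this basis in $G$ is equivalent to the standard system formed by $s_p^2$ and the $s_i$ with $i\neq p,q$, and hence to $\U$. Exchanging $p$ and $q$ gives a second basis of $H^+$, whose image is equivalent to $\V$.
\end{proof}

\begin{prop}\label{small}
Theorem~\ref{main} holds if no exponent exceeds $4$, if only one exponent exceeds $2$, or if $\ell=3$.
\end{prop}

\begin{proof}
Let $\U\sim\V$. In the first case (1) is automatic. In the second let $\gamma_p>2$. If $\ell$ is even, (2) holds. If $\ell$ is odd, apply Lemma~\ref{fox} with $K=\Z/\gamma_p$, $\rho(s_p)=1$ and $\rho(s_i)=-1$ for $i\neq p$. It gives $u_p\equiv\pm v_p$.

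For $\ell=3$ we verify \eqref{norm} by means of the commutator, the classical invariant of generating pairs (compare \cite{BCZ,FR}). Write $\zeta_i=\xi_i^2$, and choose $X_1,X_2,X_3\in SL_2(\C)$ with product $I$ and $\tr X_i=\xi_i+\xi_i^{-1}$. They define a homomorphism $G\to PSL_2(\C)$. The number
\[
t(X,Y)=2-\tr[X,Y]=\det(XY-YX)
\]
is a Nielsen invariant of pairs in $PSL_2(\C)$. It has the same value $t_0$ on any two of the $X_i$. By the Cayley--Hamilton theorem, $X_i^u$ differs from $\frac{\xi_i^u-\xi_i^{-u}}{\xi_i-\xi_i^{-1}}X_i$ by a scalar matrix. So the value of $t$ on $\U$ is $t_0\prod_i|1-\zeta_i^{u_i}|^2/|1-\zeta_i|^2$, and \eqref{norm} follows if $t_0\ne0$.

If $t_0=0$, the $X_i$ have a common eigenvector. After inverting some $\zeta_i$, which does not affect \eqref{norm}, we then have $\zeta_1\zeta_2\zeta_3=1$. Now \eqref{norm} follows from Lemma~\ref{fox} with $\rho(s_i)=\zeta_i$.
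\end{proof}

\section{States and models}\label{sec:states}

Let $G$ be as in \eqref{Fuchs} and put $\kappa=\ell-2$. Then $\pi$ is the fundamental group of a sphere $S$ with $\ell$ boundary curves. A conjugate of $s_i^k$ in $\pi$, with $k\geq1$, has \emph{type} $i$ and \emph{degree} $k$. Both are well defined, and the centralizer of $s_i^k$ is $\langle s_i\rangle$. A residue $\lambda$ modulo $\gamma_i$ is \emph{essential} if $\lambda\not\equiv\pm\gcd(\lambda,\gamma_i)$. This forces $\gamma_i\ge5\gcd(\lambda,\gamma_i)$.

\begin{defn}
A \emph{state} $\T$ consists of a free group $W$ of finite rank, a homomorphism $\theta:W\to\pi$, and a set of conjugacy classes in $W$, called \emph{faces}, subject to two conditions.
\begin{enumerate}
\item Some basis of $W$ contains a representative of each face. Such a basis is \emph{adapted}, and its other members are \emph{free}.
\item The $\theta$-image of each face has a type $i$ and a degree. The face is either a \emph{relator}, of degree $\gamma_i$, or a \emph{cone}, which carries an essential \emph{label} $\pm\lambda$ and has degree $\gcd(\lambda,\gamma_i)$.
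\end{enumerate}
We call $\theta(W)$ the \emph{image} of $\T$, and say that $\T$ is \emph{full} if this is $\pi$. We write $n(\T)$ for $\rk W$ minus the number of relators, and $\delta(\T)$ for the sum of the degrees of all faces.
\end{defn}

An adapted basis determines an $n(\T)$-tuple in $G$, its \emph{system}. A free member contributes its image in $G$, a cone with image $gs_i^kg^{-1}$ contributes $gs_i^\lambda g^{-1}$, and a relator contributes nothing. The system generates the image of $W$ in $G$.

Part of an adapted basis, with the faces it contains, generates a \emph{substate}. The rest of the basis is a \emph{complement}. We say that $\T$ \emph{displays} the substate $\T_0$ if the complement consists of relators, that is, if $n(\T_0)=n(\T)$.

\begin{defn}
A \emph{cluster} is a substate $A$ of rank at least $2$ whose image lies in some $g\langle s_i\rangle g^{-1}$. It is \emph{tame} if its system is empty or is a single element $gs_i^\lambda g^{-1}\neq1$. (Here $\pm\lambda$ does not depend on the basis: it comes either from a label or from a generator of $A$ modulo its relators.)

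For tame $A$, the state $\T/A$ is obtained by replacing the free factor $A$ of $W$ by the infinite cyclic group $\theta(A)$. Its generator of positive degree becomes a relator if the system of $A$ is empty, a cone with label $\pm\lambda$ if $\lambda$ is essential, and a free member otherwise. If $\rk A=2$, the passage to $\T/A$ is a \emph{reduction}.

A state is \emph{degenerate} if it has a cluster which is not tame, or an adapted basis with a member in $\ker\theta$.
\end{defn}

The group of $\T/A$ is $W$ modulo the normal closure of $A\cap\ker\theta$, so it depends only on the conjugacy class of $A$. A degenerate state has a reducible system. The following facts are also immediate.
\begin{enumerate}
\item[(R1)] A reduction preserves $n$, the image, the existing cones and, for suitable bases, the system. It lowers the rank by $1$, and it lowers $\delta$ by at least $\min(\gamma_i,4)$.
\item[(R2)] Let the tame cluster $A_1$ of rank $2$ be a substate of a cluster $A$ of rank $3$. Then $A/A_1$ is tame if and only if $A$ is, and in that case $(\T/A_1)/(A/A_1)=\T/A$.
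\end{enumerate}

A \emph{cover} of degree $d$ is a state $Q$ for which $\theta$ is injective with image of index $d$. We identify conjugate covers. Thus $Q$ is the group of a $d$-fold covering of $S$, and its faces, being primitive, are boundary curves. The other boundary curves are \emph{holes}. There is at least one hole, since the boundary curves sum to zero modulo $2$. If there are several, each is a free member of some adapted basis. A hole of type $i$ is \emph{bad} if its degree does not divide $\gamma_i$.

Let the cover $Q$ be a substate, and let $f$ be a face in its complement. After conjugating $f$ by an element of $Q$, we may assume that $\theta(f)$ commutes with $\theta(b)$ for a boundary curve $b$ of $Q$. We say that $f$ \emph{sits at} $b$. Unless $b$ is the only hole, $\langle b,f\rangle$ is a cluster. A relator $z$ has image outside $\theta(Q)$ exactly if it sits at a bad hole. If $b$ is one of several holes, is bad, and has degree less than $\gamma_i$, we put
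\[
Q[b]=(Q*\langle z\rangle)/\langle b,z\rangle\qquad\text{for a relator $z$ sitting at $b$.}
\]

\begin{defn}\label{model}
A \emph{model} is a cover whose system generates $G$, and which is of one of two kinds. A \emph{standard} model has degree $1$. A \emph{special} model has degree at least $2$ and exactly one hole, whose degree is less than the exponent $\gamma_i$ of its type. A state \emph{leads to} a model if a sequence of reductions, possibly empty, turns it into a state which displays this model.
\end{defn}

A cover of degree at least $2$ whose system generates $G$ has a bad hole, since otherwise its image contains the kernel of $\pi\to G$. A standard system $\U$ is, up to inversions, a system of the standard model which has a cone with label $\pm u_i$ for each $u_i\not\equiv\pm1$.

\begin{lem}\label{ancestor}
If systems of two models $\Sigma,\Sigma'$ are Nielsen equivalent, then some full state leads to both. If a system of $\Sigma$ is reducible, then some degenerate full state leads to $\Sigma$.
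\end{lem}

\begin{proof}
The two systems are the images of bases $X,Y$ of a free group $F$. Their entries come with lifts to $\pi$: the $\theta$-images of the free members, and elements $gs_i^\lambda g^{-1}$ for the cones. Define $\theta$ on $X$ by the lifts for $\Sigma$. Let $W=F*Z$, where $Z$ is free on finitely many relators. We include a copy of each relator of $\Sigma$ and $\Sigma'$, and a relator with image $gs_i^{\gamma_i}g^{-1}$ for each of their cones. We also include enough relators to make $\theta$ surjective, and to provide for each $y\in Y$ an element $z_y\in Z$ for which $\theta(yz_y)$ is the given lift for $\Sigma'$.

Both $X$ and $\{yz_y\}$ form an adapted basis together with the relators. In either basis, reduce the clusters which belong to the cones. The resulting states display $\Sigma$ and $\Sigma'$. For the second statement, take in place of the system of $\Sigma'$ a tuple with an entry $1$, and lift this entry to $1\in\pi$.
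\end{proof}

\section{Graphs and events}\label{sec:graphs}

\subsection{Graphs for a state}
Let $R$ be the graph with two vertices and edges $r_1,\dots,r_\ell$, all directed from the first vertex to the second. We identify $\pi$ with $\pi_1R$ by $s_i=r_i\bar r_{i+1}$, with indices modulo $\ell$. All our graphs are finite and come with a map to $R$ sending edges to edges. An edge over $r_i$ has \emph{color} $i$. A closed path over $s_i^k$ is a \emph{cycle} of type $i$ and degree $k$. It traverses edges of color $i$ forward and edges of color $i+1$ backward.

\begin{defn}
A \emph{graph for} $\T$ is a connected based graph $\Gamma$, with an identification $\pi_1\Gamma=W$ which induces $\theta$, and with a cycle representing each face. We require that these cycles, also called faces, together traverse no edge twice in the same direction.
\end{defn}

An example is a \emph{bouquet}. It has a subdivided loop for each free member of an adapted basis, and for each face a stalk which ends in a circle. Any graph for a substate extends to a graph for $\T$ by attaching a bouquet for the complement. A cover is represented by a covering graph of $R$. We use the same letter for a subgraph and for the substate it carries.

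Consider two edges of the same color with a common endpoint. They \emph{overlap} if faces traverse both in the same direction. If they do not overlap and have both endpoints in common, they are a \emph{parallel pair}. If they do not overlap and have only one endpoint in common, identifying them gives another graph for $\T$. Only this operation is called a \emph{fold}.

A \emph{touching} $\tau$ is a pair of distinct passages through one vertex $v$, made by faces of the same type. It determines two cycles based at $v$, its \emph{loops}. They are either two distinct faces or, for a \emph{self-touching}, the two parts of one face. They generate a subgroup $A_\tau$ of $W$, defined up to conjugacy, with cyclic image. The loops begin with distinct edges of the same color, so they do not commute. Overlapping edges yield a touching at their common endpoint.

Touchings and parallel pairs are called \emph{events}. For a parallel pair $\eps=\{e,e'\}$ we put $A_\eps=\langle e\bar e'\rangle$. If $\theta$ is injective, there are no events. If it is not, no graph for $\T$ immerses in $R$, so repeated folding always produces an event.

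A non-empty graph is \emph{balanced} if at each vertex all colors occur equally often, and at least once. A connected balanced graph $P$ has the same number $d$ of edges of each color, its \emph{degree}, and it has at most $2d$ vertices. Hence its first Betti number satisfies
\begin{equation}\label{betti}
b_1(P)\ge1+d\kappa,\quad\text{with equality exactly for covering graphs.}
\end{equation}
Stallings folding turns $P$ into a covering graph, so the image of $\pi_1P$ in $\pi$ has index at most $d$.

\subsection{Two events in one graph}
Let $\eps_1,\eps_2$ be events in a graph $\Gamma$ for $\T$, where $\eps_1$ is a touching or $\eps_1=\eps_2$. Cut the faces at the passages which occur in these events. The resulting paths and the uncut faces are called \emph{arcs}. If $\eps_2$ is a parallel pair $\{e,e'\}$, then $e\bar e'$ counts as one more arc. A non-empty set of arcs is \emph{closed} if its sum, as a chain modulo $2$, is zero. Let $P=P(\eps_1,\eps_2)$ be the subgraph traversed by the arcs of all closed sets. For any subgraph $P'$, let $n(P')$ be $b_1(P')$ minus the number of relators contained in $P'$.

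A touching $\tau$ is \emph{open} if $P_\tau=P(\tau,\tau)$ is empty, and \emph{blocked} otherwise. The faces are independent modulo $2$. So a blocked touching is a self-touching with exactly one closed set. This set consists of one loop of $\tau$ and some other faces, and $P_\tau$ is connected.

\begin{lem}\label{pair}
\begin{enumerate}
\item Let $P_0$ be a connected subgraph which is the union of a closed set. With the faces it contains, it is a graph for some state. It is balanced, unless the set contains $e\bar e'$. In that case we say that $P_0$ has a \emph{slit}, and it becomes balanced when $e$ and $e'$ are identified.
\item Let $P=\emptyset$. Then $A_\tau$ is a cluster of rank $2$ for each touching $\tau$ among the events, and $e\bar e'$ is a free member of an adapted basis for a parallel pair. If $\eps_1\ne\eps_2$, then $A_{\eps_1}$ and $A_{\eps_2}$ are generated by disjoint parts of an adapted basis, or both are substates of one cluster of rank $3$.
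\item Each component of $P$ is a substate, and $n(P)\le n(\T)$. The inequality is strict if one of the events is a parallel pair which gives no slit, or an open self-touching with no loop in $P$.
\item Let one of the events be an open touching $\tau$ with exactly $j$ loops in $P$, and let $P_0$ be a component of $P$ which contains these $j$ loops. Then $A_\tau$ and $P_0$ are generated by parts of one adapted basis which have $j$ members in common. If $j=1$, the common member is the loop in $P_0$, and the other member for $A_\tau$ is a face.
\end{enumerate}
\end{lem}

This is proved in Section~\ref{sec:lemmas}. Conversely, we need to realize algebraic configurations by events.

\begin{lem}\label{visible}
\begin{enumerate}
\item Every tame cluster of rank $2$ is $A_\tau$ for an open touching in some graph. A degenerate state has a graph with a parallel pair, or with an open touching whose cluster is not tame.
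\item Let a face $f$ sit at the only hole $b$ of a cover $Q$. If $\deg f>\deg b$, some graph has a blocked touching with $P_\tau=Q$. If $\deg f=\deg b$, some graph has a parallel pair.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A cluster which is not tame contains such a cluster of rank $2$. We modify a bouquet. A basis member in $\ker\theta$ is drawn as a parallel pair. In a cluster with two free members, the Euclidean algorithm produces such a member. For a cluster with two faces, attach both circles to the end of one stalk. For a cluster with a face $c$ and a free member $\alpha$, multiply $\alpha$ by a power of $c$ so that $\theta(\alpha)=1$ or $0<\deg\alpha<\deg c$. The second case holds if the cluster is tame. In that case attach circles for $\alpha$ and $\alpha^{-1}c$ to the end of one stalk.

(2) Start with the covering graph $Q$. In the first case draw $f$ as $b$ followed by a new circle. In the second, double one edge of $b$ and let $f$ run over the new copy.
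\end{proof}

\begin{lem}\label{tight}
Suppose that $P=P(\eps_1,\eps_2)$ is a connected covering graph with $n(P)=n(\T)$. Then both events are touchings. If one of them, $\tau$, is blocked, then $P_\tau=P$ and $P$ has only one hole. If $\tau$ is open, then $A_\tau$ is tame, and $\T/A_\tau$ displays either $P$ or $P[b]$, where $b$ is bad and is one of several holes.
\end{lem}

\begin{proof}
A covering graph has no slit, so Lemma~\ref{pair}(3) excludes a parallel pair. It has no proper balanced subgraph, which settles the blocked case. Let $\tau$ be open, with $j$ loops in $P$. Then $j\le1$, since $P$ immerses in $R$. All faces outside $P$ are relators. If $j=0$, then by Lemma~\ref{pair}(3) the loops are two such relators, and the reduction deletes one. If $j=1$, then $A_\tau=\langle b,z\rangle$ for a boundary curve $b$ and a relator $z$ sitting at $b$. Here $b$ is a face, or else it is a proper part of $z$ and, as $\tau$ is open, one of several holes. The reduction deletes $z$ unless $b$ is bad.
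\end{proof}

\subsection{A criterion for inequivalence}
Fix a set $\M$ of models. Call an event \emph{positive} in the following two cases, and \emph{negative} otherwise:
\begin{itemize}
\item it is an open touching, $A_\tau$ is tame, and $\T/A_\tau$ leads to a model in $\M$;
\item it is a blocked touching, $P_\tau$ is the covering graph of a model in $\M$, and $n(P_\tau)=n(\T)$.
\end{itemize}
The next lemma is also proved in Section~\ref{sec:lemmas}.

\begin{lem}\label{folding}
If no single graph for $\T$ has events of both signs, then all events in all graphs for $\T$ have the same sign.
\end{lem}

A full state is \emph{coherent} if all events in its graphs are positive and it displays no model outside $\M$. By Lemma~\ref{visible}, a coherent state is not degenerate, and each of its reductions leads to $\M$.

\begin{prop}\label{criterion}
Suppose that the following holds for every full state $\T$ which leads to $\M$, under the assumption that all full states of smaller rank which lead to $\M$ are coherent:
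\begin{enumerate}
\item[$(\dagger)$] If $\eps_1,\eps_2$ are events in one graph for $\T$, if $\eps_1$ is positive, and if $P(\eps_1,\eps_2)$ is neither empty nor the covering graph of a displayed model, then $\eps_2$ is positive.
\end{enumerate}
Then the systems of the models in $\M$ are irreducible, and they are not equivalent to systems of models outside $\M$.
\end{prop}

\begin{proof}
By Lemma~\ref{ancestor} it suffices to show that every full state $\T$ which leads to $\M$ is coherent. We use induction on the rank. Let $\eps_1\neq\eps_2$ be events in one graph, with $\eps_1$ positive. We claim that $\eps_2$ is positive.

Let $P=\emptyset$. The state $\T/A_{\eps_1}$ is coherent, and so it is not degenerate. By Lemma~\ref{pair}(2) and (R2), $A_{\eps_2}$ is then a tame cluster, and $\T/A_{\eps_1}$ and $\T/A_{\eps_2}$ have a common reduction. This reduction leads to $\M$, so $\eps_2$ is positive. If $P$ is a displayed model, then by Lemma~\ref{tight} and induction each of the two events is positive if and only if $P\in\M$. The remaining case is $(\dagger)$. By Lemma~\ref{folding}, all events for $\T$ now have the same sign.

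Suppose that $\T$ displays a model $\Sigma$. If $\T=\Sigma$, there are no events, no reductions and no other displayed models, and we are done. Otherwise there is an event which is positive if and only if $\Sigma\in\M$. Indeed, take a relator $z$ in the complement. If it sits at the only hole of $\Sigma$, use Lemma~\ref{visible}(2). If not, there is a reduction which deletes $z$, and we use Lemma~\ref{visible}(1) and induction.

Since $\T$ leads to $\M$, it displays a member of $\M$ or has a reduction which leads to $\M$. Either way some event is positive. So all events are positive, and all displayed models lie in $\M$.
\end{proof}

\subsection{A monotone quantity}
Assume here that $\ell\ge4$ or that all $\gamma_i\ge3$. Then $\kappa\min(\gamma_i,4)\ge\ell$. By (R1), reductions do not decrease
\[
\Psi(\T)=\ell\,(\rk W-1)-\kappa\,\delta(\T).
\]
For a cover, $\Psi$ is $\kappa$ times the total degree of the holes.

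Call a full state \emph{regular} if it, and every state obtained from it by reductions, has the following properties: it is not degenerate, its graphs have no parallel pairs, and $P_\tau$ is a displayed model for every blocked touching $\tau$.

\begin{lem}\label{thick}
Let $\T_0$ be a substate of a regular state $\T$. Reductions inside $\T_0$ turn it into a state on which $\theta$ is injective, or into one which displays a model $\Sigma$ with $n(\Sigma)=n(\T)$. If $\Psi(\T_0)>2$, the first alternative holds.
\end{lem}

\begin{proof}
Reduce $\T_0$ as long as possible. If $\theta$ is not injective on the result, one of its graphs has an event. Extending this graph to the ambient state, we see that the event is a blocked touching, and that $\Sigma=P_\tau$ is as claimed. Let $k$ be the degree of its hole, so that $\Psi(\Sigma)=\kappa k$. Each relator of the complement changes $\Psi$ by $\ell-\kappa\gamma_i\le0$. The relator which touches itself has degree at least $k+1$. Hence $\Psi(\T_0)\le\kappa k+\ell-\kappa(k+1)=2$.
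\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

By Lemma~\ref{easy} and Proposition~\ref{suff}, the conditions are sufficient. For their necessity, Proposition~\ref{small} allows us to assume that $\ell\ge4$, that one exponent is at least $5$, and that another is at least $3$. By Peczynski, Rosenberger and Zieschang \cite{PRZ}, a Fuchsian group \eqref{Fuchs} with two exponents different from $2$ has rank $\ell-1$.

\begin{lem}\label{count}
Let $\T$ be a full state with $n(\T)=\ell-1$. If $P=P(\eps_1,\eps_2)$ is not empty, it is a connected covering graph of degree $1$ or $2$, with $n(P)=n(\T)$. If the degree is $2$, then $\gamma_i=2$ for all but two indices $p,q$, and the boundary curves of $P$ of the other types are relators. Moreover, $\T$ is regular.
\end{lem}

\begin{proof}
Let $P_0$ be a component of $P$. Let $d$ be its degree, after closing the slit if there is one. It contains at most $\lfloor d/\gamma_i\rfloor$ relators of type $i$. By \eqref{betti},
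\[
n(P_0)-(\ell-1)\ \ge\ (d-1)\kappa-\sum_i\Big\lfloor\frac d{\gamma_i}\Big\rfloor\ \ge\ \kappa\Big(\Big\lceil\frac d2\Big\rceil-1\Big)-\Big\lfloor\frac d3\Big\rfloor-\Big\lfloor\frac d5\Big\rfloor .
\]
The first inequality is strict unless $P_0$ is a covering graph. The right hand side vanishes for $d\le2$. As $\kappa\ge2$, it is positive for $d=3,4$, and for $d\ge5$ it is at least $d-2-\frac{8d}{15}>0$. Since $n(P)\le\ell-1$ by Lemma~\ref{pair}(3), we get $P=P_0$, $d\le2$, and equality throughout. For $d=2$, equality means that $P$ contains $\ell-2$ relators of degree $2$.

A degenerate state has a reducible system, so $\T$ is not degenerate. A parallel pair is now excluded by Lemma~\ref{pair}(2) if $P$ is empty, and by Lemma~\ref{tight} if it is not. For a blocked touching, $P_\tau$ is a displayed cover whose only hole is a proper part of a relator, so it is a model. The same applies after any number of reductions.
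\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\M$ consist of the standard model of $\U$ and, if there is one, the standard model related to it by (3). By Proposition~\ref{criterion} it suffices to verify $(\dagger)$. A state $\T$ which leads to $\M$ has $n(\T)=\ell-1$, so Lemma~\ref{count} applies. As $P$ is displayed but is not a model, it has degree $2$. Its holes have type $p$ or $q$, so their degrees are less than the exponents. Hence there are several holes.

By Lemma~\ref{tight}, both events are open touchings, and $\T/A_{\eps_k}$ displays $P$ or some $P[b]$, for $k=1,2$. A full state which displays $P$ has a relator sitting at a bad hole. So in either case $\T/A_{\eps_k}$ can be reduced to a state which displays $P[b_k]$, for some bad hole $b_k$.

Consider a bad hole $b$, say of type $p$. It has degree $2$, and $\gamma_p$ is odd. The state $P[b]$ is full, has rank $1+2\kappa$, and has $\delta\le2\ell-2$. So $\Psi(P[b])\ge2\kappa>2$. By Lemma~\ref{thick}, it reduces to a standard model $\Sigma_b$. All relators of $P[b]$ belong to exponents $2$, so these reductions create no cones. Hence $\Sigma_b$ is determined by $b$. Its vector has the entry $\pm2$ at $p$. At $q$ it has the label of the cone of $P$, if there is one, and $\pm1$ otherwise.

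Thus $\T/A_{\eps_k}$ leads to $\Sigma_{b_k}$. The state $\T/A_{\eps_1}$ and its successive reductions are coherent, so $\Sigma_{b_1}\in\M$. If $b_2=b_1$, then $\eps_2$ is positive. If $b_2\ne b_1$, then $\gamma_p$ and $\gamma_q$ are both odd and $P$ has no cones. Every $s_i$ then exchanges the two sheets of $P$, so $\ell$ is even. The vectors of $\Sigma_{b_1}$ and $\Sigma_{b_2}$ have the entries $(\pm2,\pm1)$ and $(\pm1,\pm2)$ at $p,q$, in some order. They are related by (3), so $\Sigma_{b_2}\in\M$, and again $\eps_2$ is positive.
\end{proof}

\section{Proof of two lemmas}\label{sec:lemmas}

\begin{proof}[\bf Proof of Lemma \ref{pair}]
Suppose that $\eps_2$ is a parallel pair with an edge which no face traverses. Then the arc $e\bar e'$ lies in no closed set, and we place it first in the ordering below, paired with that edge. For any other parallel pair, faces traverse $e$ and $e'$ once each, in opposite directions. So, apart from this one exception, the arcs traverse every edge at most twice. In particular, the arcs of a closed set traverse each of their edges exactly twice, and no other part of a face meets these edges.

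\emph{A change of basis.} Call an arc \emph{outer} if it lies in no closed set. A non-empty set of outer arcs is not closed, so it traverses some edge exactly once. We can therefore order the outer arcs as $a_1,a_2,\dots$ and find edges $f_k$ outside $P$ such that $a_k$ traverses $f_k$ once and later arcs do not traverse it. Replacing each $f_k$ by $a_k$ is a triangular change of basis in the fundamental groupoid of $\Gamma$, which is free on the edges. We obtain a graph $\Gamma'\supset P$ with the same groupoid, in which every outer arc is a single edge. (This auxiliary graph is not colored.) Edges of such a graph which are loops lie outside every maximal tree, so they give members of a basis of $W$.

(1) The faces contained in $P_0$ are independent modulo $2$. The same change of basis, applied to them inside $P_0$, shows that they are part of a basis of $\pi_1P_0$.

Close the slit, if there is one, and discard the arc $e\bar e'$. The other arcs of the closed set then traverse each edge of $P_0$ once in each direction. If those of type $i$ are cycles, the colors $i$ and $i+1$ occur equally often at every vertex. An arc can fail to be a cycle only if its face is involved in two distinct touchings, and this concerns at most one type. The equalities for the other $\ell-1$ types suffice.

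(2) All arcs are edges of $\Gamma'$. Suppose that the events are equal or have no face in common. Then the loops of the touchings, the arc $e\bar e'$ and the uncut faces are distinct loop edges of $\Gamma'$. For a self-touching with loops $\alpha,\beta$, replace $\beta$ by the face $\alpha\beta$. This gives the required adapted basis.

Now let two distinct touchings, of type $i$, have a face in common. Take an abstract circle for each face involved, and identify the two pairs of points given by the touchings. The resulting connected graph $E$ has rank $3$ and maps to the circle $r_i\cup r_{i+1}$. It maps to $\Gamma'$ injectively on edges, and the remaining faces are loop edges outside its image. So $\pi_1E$ is a free factor of $W$, and these faces are part of a basis of a complementary factor. Moreover, $E$ arises from the figure eight of either touching by attaching a third face at a point, or by identifying two points. So $\pi_1E$ is a cluster which has $A_{\eps_1}$ and $A_{\eps_2}$ as substates.

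(3) and (4). A face not contained in $P$ includes an outer arc, which is an edge of $\Gamma'$ used by no other face. We may trade this edge for the whole face, based at any of its cut points. If neither loop of a self-touching lies in $P$, we may instead trade one edge for each loop.

Next, change the basis inside each component of $P$ so that the faces contained in it become loop edges. For (4), apply this to the family which consists of the loops of $\tau$ in $P$ and the faces in $P$ not involved in $\tau$. This family has no closed subset, because $\tau$ is open.

Finally choose a maximal tree which restricts to a maximal tree in each component of $P$. If both loops of a self-touching have become edges, replace one of them by the face. The resulting basis is adapted and has the stated properties. In the two cases named in (3), it has a free member outside $P$.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{folding}]
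We may assume that $\theta$ is not injective. A graph with events receives their common sign. We extend this to a sign on all graphs for $\T$ which is invariant under folds, as in Newman's diamond lemma, and then show that it is constant.

\emph{Step 1: An observation.} Let $\tau$ be blocked, and let a connected balanced graph $P'$ with marked cycles map to $P_\tau$, bijectively on edges and on faces. Then $n(P')\le n(P_\tau)\le n(\T)$. The map is an isomorphism if the first inequality is an equality, and by \eqref{betti} also if $P_\tau$ is a covering graph. So $\tau$ is positive if and only if $P'$ is the covering graph of a model in $\M$ and $n(P')=n(\T)$.

\emph{Step 2: Graphs with an event.} A touching survives every fold, and its loops represent the same elements of $W$ as before. So it keeps its sign; in the blocked case this follows from Step 1. If there is no touching, a parallel pair remains a parallel pair. Indeed, it could become overlapping only if one of its edges were folded with an edge which overlaps the other, and that would give a touching. So a fold of a graph with an event has an event of the same sign.

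\emph{Step 3: Graphs without events.} Such a graph $\Gamma$ admits a fold. By induction on the number of edges, it suffices to show that the results $\Gamma_1,\Gamma_2$ of two different folds have the same sign. Let $\Gamma_{12}$ be obtained by making both identifications.

Suppose that the faces traverse no edge of $\Gamma_{12}$ twice in the same direction. If $b_1(\Gamma_{12})=b_1(\Gamma)$, then $\Gamma_{12}$ is a fold of both $\Gamma_1$ and $\Gamma_2$. Otherwise both have a parallel pair, and both are negative.

In the remaining case, the folds identify one edge $e$ with edges $e_1$ and $e_2$ which faces traverse in the same direction. Orient the three edges in this direction. As $\Gamma$ has no touching, $e_1$ and $e_2$ are disjoint. So, say, $e_1$ shares its initial vertex with $e$, and $e_2$ shares its terminal vertex with $e$. The two traversals give a touching $\tau_1$ at the terminal vertex of $e$ in $\Gamma_1$, and a touching $\tau_2$ at its initial vertex in $\Gamma_2$. Conjugation by $e$ carries the loops of $\tau_1$ to those of $\tau_2$. So either both are open, with the same cluster and the same sign, or both are blocked.

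If they are blocked, write the face as $e_1\mu e_2\nu$. In $\Gamma$, the loops are represented by $e_1\mu e_2\bar e$ and $e\nu$. One of them sums to zero with a set $J$ of other faces. If it were the first, then $\mu$ and $J$ together would traverse both $e_1$ and $e$. Both traversals would be backward, because the forward traversal of $e_1$ is taken and $e$ does not overlap $e_1$. But then $e$ and $e_1$ would overlap after all. So it is the second. The cycles $e\nu$ and $J$ then form a connected balanced subgraph $P'$ of $\Gamma$, which maps to both $P_{\tau_1}$ and $P_{\tau_2}$ as in Step 1. Hence the signs agree.

\emph{Step 4: The sign is constant.} Attaching trees to a graph does not change its sign, since the same folds lead to the same event.

Next let $\Lambda\to\Gamma$ be a map of graphs for $\T$, over $R$, which induces the identity of $W$ and maps faces to faces. Two adjacent edges of $\Lambda$ with the same image do not overlap, and they are not parallel. So the map is a sequence of folds followed by an immersion. The immersion induces an isomorphism of fundamental groups, so it only attaches trees. Hence $\Lambda$ and $\Gamma$ have the same sign.

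Finally let $\Gamma,\Gamma^*$ be any two graphs for $\T$, and fix an adapted basis. In $\Gamma$, represent each free member by a non-constant closed path $\omega$, and each face by a path $\omega$ leading to its cycle. Do the same with paths $\omega^*$ in $\Gamma^*$. The images of $\omega$ and $\omega^*$ in $R$ are homotopic. For a face, this requires extending $\omega^*$ along its cycle, which suffices because the centralizer of $s_i^k$ is $\langle s_i\rangle$. Let $\Lambda$ be the bouquet whose loops and stalks read the images of $\omega$, $\bar\omega$ and $\omega^*$ in turn. Null-homotopic paths in $R$ lift to closed paths in trees. So, after trees have been attached to $\Gamma$ and $\Gamma^*$, the bouquet $\Lambda$ maps to both.
\end{proof}

\section{Generalizations}\label{sec:gen}

\subsection{Handles and crosscaps}

\begin{thm}\label{genus}
Let $G$ be as in \eqref{general}, with $h\ge1$. Two standard generating systems are Nielsen equivalent if and only if $u_i\equiv\pm v_i\bmod\gamma_i$ for all $i$.
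\end{thm}

\begin{proof}
By Lemmas~\ref{easy} and~\ref{roots}, it suffices to prove \eqref{norm} for equivalent systems. Let $m$ be the order of $\zeta=\zeta_1\cdots\zeta_\ell$. Put $\rho(s_i)=\zeta_iI_m$, and choose unitary matrices $\rho(d_k)$ with $\rho(w)=\zeta^{-1}I_m$. In the non-orientable case, a scalar matrix for $d_1$ will do. In the orientable case, take for $d_1,d_2$ the cyclic shift and $\operatorname{diag}(1,\zeta,\dots,\zeta^{m-1})$, in the appropriate order. The other $d_k$ map to $I_m$. Now take absolute values in Lemma~\ref{fox}.
\end{proof}

\subsection{Arbitrary generating systems of triangle groups}
From now on $\ell=3$ and $h=0$, so $\kappa=1$. We use the known generators of the group of automorphisms of a free group which fix the conjugacy classes of some basis elements \cite{JW}. They show that any two adapted bases are related by permutations, by inverting a free member, by multiplying a free member by another member, and by conjugating a face by another member. These moves change the system by Nielsen operations. So each state has a well defined Nielsen class. Conjugation preserves the class of a generating system, so the same holds for each model.

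\begin{proof}[Proof of Theorem~\ref{triangle}(1)]
Let $T$ be a generating system. Let $\mathcal S$ be the set of full states whose system, after appending some entries $1$ (possibly none), is equivalent to $T$. It is not empty, and it is closed under reductions. It is also closed under deleting a free member in $\ker\theta$, and under replacing a cluster of rank $2$ without relators by one free member which generates its image. These three operations lower the rank, preserve the image and do not increase $\delta$.

\emph{Claim.} Let $\T_0$ be a substate of a member of $\mathcal S$, with image of finite index $d_0$. Then some member of $\mathcal S$ has as a substate a cover of degree at most $\max(d_0,\delta(\T_0)/3)$.

We use induction on the rank of $\T_0$. If $\theta$ is injective on $\T_0$, there is nothing to prove. Otherwise some graph for $\T_0$ has an event $\eps$; put $P=P(\eps,\eps)$. If $P$ is empty, one of the three operations applies inside $\T_0$, by Lemma~\ref{pair}(2). If $\eps$ is a blocked touching, then $P$ is a balanced substate of smaller rank. If $P$ has a slit, the same holds for $P-e'$, since $e'$ can be traded for the face which traverses it. In both cases the degree $d'$ of this balanced graph satisfies $3d'\le\delta(\T_0)$, because the faces have total length $2\delta(\T_0)$ and make $6d'$ traversals in $P$. The claim follows by induction.

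Now let $Q$ be a cover of least degree $d$ among the substates of members of $\mathcal S$. By the claim,
\begin{equation}\label{least}
\text{no such substate has both $\delta<3d$ and image of index less than $d$.}
\end{equation}
Let $T_Q$ be a system of $Q$. Then $T\sim(T_Q,t_1,\dots,t_r)$ for some $t_k\in G$. Adding to $Q$ free members which map to arbitrary lifts of the $t_k$, and enough relators, gives a member of $\mathcal S$. As $\delta(Q)<3d$, all these lifts lie in the image of $Q$, by \eqref{least}. So $T_Q$ generates $G$, and the $t_k$ may be chosen arbitrarily.

If $r\ge1$, it follows that $d=1$, so $T_Q$ is standard. Choose $t_1$ to be its missing generator. Each $s_i$ is then a word in the other entries, so we can replace each $s_i^{u_i}$ in turn by $s_i$. This gives $T\sim(s_1,s_2,1,\dots,1)$.

If $r=0$ and $d=1$, then $T$ is equivalent to a standard system. If $r=0$ and $d\ge2$, then $Q$ has a bad hole $b$, of some type $i$. Let $z$ be a relator sitting at $b$. If $\deg b>\gamma_i$, then $Q*\langle z\rangle$ violates \eqref{least}. So $\deg b<\gamma_i$. If there were a second hole, $Q[b]$ would violate \eqref{least}. Hence $Q$ is a special model.
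\end{proof}

Assume now that all $\gamma_i\ge3$. Then no subgroup of finite index in $G$ is cyclic, so every state with image of finite index has $n\ge2$. Fix a special model $\Sigma$ and put $\M=\{\Sigma\}$. Call a cover \emph{narrow} if it is a special model, or if it has exactly two holes, a bad one of degree $2$ and one of degree $1$.

\begin{lem}\label{hurwitz}
Let $Q$ be narrow. Let $P$ be a graph for a state which is balanced, possibly after closing a slit, and whose image lies in that of $Q$. If $n(P)\le n(Q)$, then $P$ is the covering graph underlying $Q$.
\end{lem}

\begin{proof}
Closing a slit lowers $n(P)$ by $1$ and does not affect the count below, so let $P$ be balanced. It maps to $Q$, and all edges of $Q$ have the same number $m$ of preimages. Hence $b_1(P)-1\ge m(b_1(Q)-1)$, with equality only for a covering.

At most $m$ relators of $P$ lie over a relator of $Q$. At most $\lfloor m/5\rfloor\le(m-1)/4$ lie over a cone, at most $\lfloor m/3\rfloor\le(m-1)/2$ over a hole of degree $1$, and none over the bad hole. Let $Q$ have $1+\eta$ holes. It then has at most $n(Q)-\eta$ cones, and so
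\[
n(P)-n(Q)\ \ge\ (m-1)\Big(n(Q)-1-\frac{n(Q)-\eta}4-\frac\eta2\Big)\ \ge\ \frac{m-1}4 .
\]
Thus there was no slit, $m=1$, and $P$ covers $Q$.
\end{proof}

\begin{lem}\label{root}
Let a face $f$ sit at a boundary curve $b$ of a cover $Q$, let $\langle b,f\rangle$ be a tame cluster, and put $Q'=(Q*\langle f\rangle)/\langle b,f\rangle$. Then $n(Q')\ge n(Q)$, and one of the following holds:
\begin{enumerate}
\item[(i)] $f$ is a relator and $Q'=Q$;
\item[(ii)] $f$ is a relator, $Q$ is narrow with two holes, and $Q'=Q[b]$;
\item[(iii)] $\Psi(Q')>2$, and the image of $Q'$ properly contains that of $Q$.
\end{enumerate}
\end{lem}

\begin{proof}
The inequality follows from (R1). If $f$ is a cone, then $b$ is a relator and is replaced by $f$. So $\Psi$ grows by at least $4$, and (iii) holds. If $f$ is a relator and $b$ is not a bad hole, (i) holds. Otherwise $b$ is replaced by a root of at most half its degree. Then $\Psi(Q')$ is at least $\frac12\deg b$ plus the total degree of the other holes, which gives (ii) or (iii).
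\end{proof}

\begin{lem}\label{narrow}
Suppose that $\T$ and all states obtained from it by reductions are coherent. Then $\T$ is regular, and every cover $Q$ which is a substate of $\T$ is narrow and displayed.
\end{lem}

\begin{proof}
Regularity is immediate. We use induction on the degree of $Q$, for all such $\T$ at once. No substate $\T_0$ of such a state can have $\Psi(\T_0)>2$, $n(\T_0)\ge n(Q)$, and an image which properly contains that of $Q$. For by Lemma~\ref{thick} it would reduce to a cover of smaller degree. That cover is narrow by induction, which contradicts Lemma~\ref{hurwitz}.

Suppose that the complement of $Q$ has a free member $t$. If $\theta(t)\in\theta(Q)$, then $\T$ is degenerate. Otherwise $Q*\langle t\rangle$ is a substate of the excluded kind. So the complement consists of faces.

Suppose that such a face $f$ sits at the only hole $b$ of $Q$. If $\deg f<\deg b$, then $Q*\langle f\rangle$ is of the excluded kind. Otherwise Lemma~\ref{visible}(2) gives an event. It is positive, so $Q=\Sigma$ and $Q$ is displayed.

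In the remaining case Lemma~\ref{root} applies to every face of the complement, and (iii) is excluded. So all these faces are relators, and $Q$ is displayed. It is not a standard model, since $\T$ is coherent. As $\T$ is full, (ii) must then hold for some face.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{triangle}(2)]
We verify $(\dagger)$ of Proposition~\ref{criterion}. Write $\tau=\eps_1$.

\emph{Step 1: Some closed set forms a narrow cover $P_0$ with $n(P_0)=n(\T)$.} If $\tau$ is blocked, take $P_\tau$. Let $\tau$ be open. Then Lemma~\ref{narrow} applies to $\T/A_\tau$ and to its reductions. Take $P_0$ and $j$ as in Lemma~\ref{pair}(4). Let $\T_0$ be the substate of $\T/A_\tau$ generated by the image of $P_0$ and, if $j\ge1$, of $A_\tau$. It equals $P_0$ if $j=0$, and it is a reduction of $P_0$ if $j=2$. If $j=1$, it is obtained by replacing the loop in $P_0$ by a root of its image. In all cases $n(\T_0)\ge n(P_0)$.

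If $\Psi(\T_0)>2$, then $\T_0$ reduces to a narrow cover, by Lemmas~\ref{thick} and~\ref{narrow}. Lemma~\ref{hurwitz} then shows that $P_0$ is a covering graph with the same image as $\T_0$.

Now suppose that $P_0$, of degree $d$, is not a covering graph. Then $b_1(P_0)\ge d+2$. The faces in $P_0$, together with the loop in the case $j=1$, have total degree at most $3d$. So $\Psi(\T_0)\ge3$, which contradicts the previous paragraph. Hence $P_0$ is a covering graph and $j\le1$. The same paragraph excludes alternative (iii) of Lemma~\ref{root}. So either $\T_0=P_0$, and Lemma~\ref{narrow} applies to it, or $P_0$ is narrow and $\T_0=P_0[b]$. In the second case $n(P_0)=n(\T_0)=n(\T)$, by Lemmas~\ref{thick} and~\ref{narrow}.

\emph{Step 2: $P=P_0$.} Otherwise the remaining arcs in $P$ form a closed set. Its union $P'$ has no edge in common with $P_0$, and $n(P')\ge2$ by Lemma~\ref{pair}(1). A face which lies in $P$, but in neither $P_0$ nor $P'$, consists of several arcs. There are at most two faces with several arcs. If there are two, they cannot both lie in $P$, since the arcs in $P$ would then give a relation among whole faces. Hence $n(P)\ge n(P_0)+n(P')-1>n(\T)$, contrary to Lemma~\ref{pair}(3).

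\emph{Step 3.} Since $P$ is not a model, it has two holes, and exactly one of them, $b$, is bad. By Lemma~\ref{tight} and fullness, both $\T/A_{\eps_1}$ and $\T/A_{\eps_2}$ can be reduced to states which display $P[b]$. Apply Lemma~\ref{thick} to $P[b]$ inside the first of these. It cannot reduce to a cover: that cover would be narrow, with the same $n$ as $P$ and a larger image, contrary to Lemma~\ref{hurwitz}. So $P[b]$ leads to a model, and this model is $\Sigma$ by coherence. The same reductions can be made in the second state. Hence $\eps_2$ is positive.
\end{proof}

\end{document}
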